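\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\boldsymbol{\beta}}

\title{Minimax regret for reinforcement learning\\ with smooth transition densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In reinforcement learning on continuous spaces, the distribution of the next state is often assumed only to vary smoothly with the $d$ state and action variables. The optimal order of the regret under this assumption has been an open problem for smoothness $\beta>1$. We show that over $K$ episodes of length $H$ it is $H(HK)^{(\beta+d)/(2\beta+d)}$, up to logarithmic factors, for every $\beta>0$, once $K$ exceeds a fixed power of $H$. The best earlier exponent of $K$ known to us for this class at general smoothness is $(\beta+2d)/(2\beta+2d)$. We prove that the expected next value along any decreasing sequence of value functions can fall by a given factor only logarithmically many times on each cell, even for densities that may vanish, and use this in place of a covering of the value functions. A similar property holds under a representation used by Shen and Ghosal in Bayesian density regression, in which a conditional density is a tensor-product B-spline series whose coefficients are probability distributions. Our result extends to anisotropic smoothness. It also gives order-optimal regret for kernel-based reinforcement learning with Mat\'ern kernels, which answers for these kernels a question of Vakili. For fixed dimension and smoothness, the algorithm runs in polynomial time.
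\end{abstract}

\section{Introduction}

We study a learner who interacts with an unknown Markov decision process (MDP) for $K$ episodes of $H$ steps each. States and actions are continuous, with $d$ coordinates in total. The conditional distribution of the next state is known only to depend smoothly on the current state and action. Performance is measured by the regret, which is the total expected reward lost relative to an optimal policy. With one state and one step this is the continuum-armed bandit problem, whose optimal regret at smoothness $\beta$ is $K^{(\beta+d)/(2\beta+d)}$ up to logarithmic factors \cite{Liu}. The question is whether having to learn the dynamics worsens this exponent, and how the regret depends on $H$.

The literature offers two main approaches. The first divides the state--action space into cells and runs a tabular algorithm. It attains the exponent $(d+1)/(d+2)$ for Lipschitz problems \cite{Sinclair,Song}, but does not profit from further smoothness. The second fits value functions by regression in a linear space \cite{HeLin,JinLin} or in a reproducing kernel Hilbert space \cite{Yang}. Here the function being regressed is itself computed from the data. The usual remedy is a union bound over all value functions that the algorithm might produce, so that their metric entropy enters the regret. For kernels of finite smoothness, the resulting bound can exceed the trivial bound $HK$.

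Maran \textit{et al.} \cite{MaranA} studied MDPs of general smoothness $\beta$. In later work \cite{MaranB} they used local polynomials to obtain regret polynomial in $H$ and of order $K^{(\beta+2d)/(2\beta+2d)}$ for a class that they call mildly smooth. This is the closest earlier result, and it leaves a polynomial gap to the bandit lower bound at every $\beta$. In the kernel setting, improved bounds appear in \cite{Chowdhury} under a closure assumption on the optimistic value functions, and in \cite{VO} for a method that partitions the domain. Afterwards Vakili \cite{Vakili} posed the open problem of finding the optimal order in $K$ and $H$ when one assumes only that the transition densities lie in a ball of the Hilbert space. For Mat\'ern kernels the benchmark is the bandit lower bound of Scarlett \textit{et al.} \cite{Scarlett}.

Learning a transition density is a density regression problem, for which Bayesian series methods are well developed; see \cite{SG}, and \cite{Norets} for recent work. Shen and Ghosal \cite{SG} expand a conditional density in tensor products of B-splines. They show that for a positive density the coefficients can be restricted to probability simplices without losing any order of approximation. They use the restriction to place Dirichlet priors on the coefficients. The restriction also has a consequence for value functions. If the coefficients are probability distributions, then a decreasing sequence of value functions acts on each cell through a fixed number of decreasing positive numbers. Such numbers can fall by a given factor only a few times, however complicated the value functions are.

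In this paper we determine the minimax regret of smooth MDPs, up to logarithmic factors, in both $K$ and $H$. We first prove a similar property for transition kernels with no positive lower bound, by a volume argument. It follows that on each cell an old value function is nearly as useful as the current one over long stretches of time. An old value function can be regressed on the data collected after it was computed, so no covering argument is needed. For a model that is approximately linear on each of $N$ cells, this gives a leading term proportional to $\sqrt{NK}$, where the analysis of \cite{MaranB} gives $N\sqrt K$. The rates for isotropic, anisotropic and Mat\'ern smoothness follow, and we prove matching lower bounds.

Several ingredients are borrowed. Local polynomials are used for smooth bandits and MDPs in \cite{Liu,MaranB}, and Mat\'ern spaces are treated through H\"older spaces in \cite{Shekhar}. The recursion with factor $1+O(1/H)$ comes from Jin \textit{et al.} \cite{JinQ}. The split into a reference and an advantage is due to Zhang, Zhou and Ji \cite{ZZJ}, and the use of the total variance follows Azar \textit{et al.} \cite{Azar}. Our regression weights are a variant of those of He \textit{et al.} \cite{HeW}. We analyze them with the determinant argument of \cite{Abbasi} and the hyperbolic cosine method of Pinelis \cite{Pinelis}. Kernels that are mixtures of finitely many distributions are known in reinforcement learning as soft state aggregation \cite{Singh}. Zhang \textit{et al.} \cite{ZLCD} bound the additive variation of value functions across steps in a linear MDP, which is a relative of our multiplicative bound across episodes. The lower bounds combine the two-state construction of \cite{Jaksch,JinQ} with the averaging argument of \cite{Auer}.

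Section~\ref{sec:model} gives the spline lemmas, the model and the algorithm. The regret rates are stated in Section~\ref{sec:rates}. Section~\ref{sec:comp} discusses computation, and Section~\ref{sec:proofs} contains the proofs.

\section{Reinforcement learning with spline transition kernels}\label{sec:model}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$. The Euclidean norm is $|x|$, and $\|x\|_A=(x^TAx)^{1/2}$ for a positive definite matrix $A$. For a Markov kernel $P$ and a bounded measurable function $W$, put $PW(z)=\int W(s')P(ds'|z)$. We write $a\lesssim b$ for $a\le Cb$. Constants never depend on $H$, $K$, the number of cells, the approximation error or the number of actions.

For $\bb=(\beta_1,\dots,\beta_d)\in(0,\infty)^d$, let $q=\lfloor\max_i\beta_i\rfloor+1$. Let $\Delta^q_{i,t}$ be the $q$th difference with step $t>0$ in the $i$th coordinate. The class $\mathcal C^{\bb}(M)$ consists of the continuous functions $f$ on $[0,1]^d$ such that
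\[
\|f\|_\infty\le M,\qquad |\Delta^q_{i,t}f(z)|\le Mt^{\beta_i}\quad(i\in[d]),
\]
whenever the difference is defined. If all $\beta_i$ equal $\beta$, we write $\mathcal C^\beta(M)$. This class contains the usual $\beta$-H\"older ball with radius a constant multiple of $M$.

\subsection{Tensor-product B-splines and decreasing sequences}\label{sec:splines}

Divide the $i$th side of $[0,1]^d$ into $J_i$ equal intervals, and call the resulting boxes cells. Points on common faces are assigned to one of the adjacent cells. We use tensor-product B-splines of order $q$ with every knot repeated $q$ times. On each cell $D=q^d$ of them are active, and these are rescaled Bernstein polynomials. Let $\phi(z)\in\R^D$ list their values at $z$. Its entries are nonnegative and sum to one, so $0<|\phi(z)|\le1$. The following approximation result is standard.

\begin{lemma}\label{lem:approx}
There is a constant $C$, depending only on $\bb$, such that for every $f\in\mathcal C^{\bb}(M)$ and every cell $c$, some $\theta\in\R^D$ satisfies
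\[
|\theta|\le CM,\qquad \sup_{z\in c}|f(z)-\theta^T\phi(z)|\le CM\sum_{i=1}^dJ_i^{-\beta_i}.
\]
\end{lemma}

For a smooth positive conditional density, Lemma~1(c) of \cite{SG} gives more than approximation. In our notation, it provides on each cell a representation
\begin{equation}\label{eq:SG}
P(\cdot|z)\approx\sum_{j=1}^D\phi_j(z)P_j(\cdot),
\end{equation}
in which the $\phi_j$ are the active B-splines (there with simple knots) and the $P_j$ are \emph{probability measures}.

Suppose that \eqref{eq:SG} holds with error $\eps$ in total variation norm. Let $H\ge G_1\ge G_2\ge\dots\ge0$ be arbitrary measurable functions, and put $g_k=PG_k$ and $\tau=\eps H$. Then $g_k$ is within $\tau$ of the spline with coefficients $\theta_{kj}=P_jG_k$. Each sequence $\theta_{kj}+\tau$ decreases in $k$ and stays in $[\tau,H+\tau]$. Fix $\eta\in(0,1]$. Start a new interval of indices whenever one of these $D$ numbers has fallen by more than the factor $1+\eta$ since the start of the current interval. This happens at most $D\log(1+H/\tau)/\log(1+\eta)$ times. Since the B-splines are nonnegative and sum to one, for $t\le k$ in the same interval we have
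\[
g_t\le(1+\eta)g_k+4\tau\quad\text{on the whole cell}.
\]

This is the property that we need. Transition densities may vanish, however, and then nonnegative coefficients can limit the order of approximation to two \cite{deBoor}. The argument above tracks the product $\prod_j(\theta_{kj}+\tau)$, which is the volume of a box of coefficient vectors. Replacing the box by the set of all splines dominated by $g_k$ plus a constant removes the need for positive coefficients.

\begin{lemma}\label{lem:drop}
Let $\Phi$ be a linear space of bounded functions on a set $c$, with $1\le\dim\Phi\le D$. Let $g_1\ge\dots\ge g_K$ be functions from $c$ to $[0,H]$, each within $\tau>0$ of an element of $\Phi$ in the supremum norm. For every $\eta\in(0,1]$, the set $[K]$ can be divided into at most
\[
1+4D\eta^{-1}\log(1+H/\tau)
\]
intervals such that $g_t\le(1+\eta)g_k+16D\tau$ on $c$ whenever $t\le k$ lie in the same interval.
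\end{lemma}

\subsection{Data generating process and the algorithm}\label{sec:alg}

Let $S$ be the state space, $A$ the action space and $Z=S\times A$. At step $h\in[H]$, a pair $z\in Z$ produces a reward in $[0,1]$ with mean $r_h(z)$ and a next state with distribution $P_h(\cdot|z)$. Given the past, their joint law depends only on $(h,z)$. Both $r_h$ and $P_h$ are unknown.

A policy $\pi$ is a sequence of measurable maps $\pi_h:S\to A$. Let $V_h^\pi(s)$ be its expected reward over steps $h,\dots,H$, starting from $s$. Put $V_h^*=\sup_\pi V_h^\pi$ and $Q_h^*=r_h+P_hV_{h+1}^*$, with all value functions equal to zero at step $H+1$.

Before episode $k$, the learner chooses a policy $\pi_k$ using the earlier episodes and possibly independent randomization. The initial state $s_1^k$ may be chosen in any way that depends on the past. The learner then observes the pairs $z_h^k=(s_h^k,a_h^k)$ and the rewards $R_h^k$. Its regret is
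\[
\Reg=\sum_{k=1}^K\{V_1^*(s_1^k)-V_1^{\pi_k}(s_1^k)\}.
\]

We describe the algorithm for a finite set $A$ and under the following condition. Smooth MDPs will be reduced to this case by Lemma~\ref{lem:approx} and a fine grid of actions.

\begin{enumerate}
\item[(L)] We are given a measurable partition of $Z$ into $N$ cells, a measurable map $\phi:Z\to\R^D$ with $0<|\phi|\le1$, and numbers $\kappa$ and $\eps\ge1/K$. Let $f$ be $r_h$, or $P_hW$ for any $h$ and any measurable $W:S\to[-1,1]$. Then for each cell $c$ there is $\theta$ with $|\theta|\le\kappa$ and $\sup_c|f-\theta^T\phi|\le\eps$.
\end{enumerate}

Put $L=\log(3HNK)$. The algorithm maintains functions $Q_h^k$ and $V_h^k(s)=\max_aQ_h^k(s,a)$, computed from the first $k-1$ episodes. They decrease in $k$ and take values in $[0,H-h+1]$. The construction is as follows.

\begin{enumerate}
\item[(A1)] Windows: A window consists of a step $h$, a cell $c$, a starting episode and a target $Y$. The target is a function of the reward $R$ and the next state $s'$, with values in $[0,H]$. For every $h$, $c$ and $t\le t'\le K$ we use
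\begin{itemize}
\item a \emph{reference window}, starting at $t$, with $Y=R+V_{h+1}^t(s')$;
\item an \emph{advantage window}, starting at $t'$, with $Y=V_{h+1}^t(s')-V_{h+1}^{t'}(s')$.
\end{itemize}
For a given window, let $I_k$ be the set of episodes $l<k$, from its start onwards, in which $z_l:=z_h^l$ lies in $c$. Put $n_k=|I_k|$, $\phi_l=\phi(z_l)$ and $Y_l=Y(R_h^l,s_{h+1}^l)$.

\item[(A2)] Estimates: In each window define recursively
\[
\Lambda_k=\mathrm{Id}+\sum_{l\in I_k}\omega_l\phi_l\phi_l^T,\qquad
\rho_k(z)=\|\phi(z)\|_{\Lambda_k^{-1}},\qquad \omega_l=1/\rho_l(z_l).
\]
Let $\hat m_k(z)$ be $\phi(z)^T\Lambda_k^{-1}\sum_{l\in I_k}\omega_l\phi_lY_l$, truncated to $[0,H]$.

\item[(A3)] Widths: With $\hat\sigma_k^2=\sum_{l\in I_k}\{Y_l-\hat m_l(z_l)\}^2$ and a constant $C_0$, put
\[
w_k(z)=C_0\,\rho_k(z)\bigl(\sqrt L\,\hat\sigma_k+LH+n_k\eps H\bigr)+\eps H.
\]

\item[(A4)] Action values: Mark the quantities of the reference and advantage windows for step $h$ and the cell of $z$ by the superscripts $t$ and $(t,t')$. For $t\le t'\le k$ put
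\[
U_k^{t,t'}(z)=\hat m_k^{t}(z)+w_k^{t}(z)-\hat m_k^{t,t'}(z)+w_k^{t,t'}(z).
\]
Starting from $Q_h^0=H-h+1$, set
\[
Q_h^k(z)=\max\Bigl[0,\ \min\Bigl\{Q_h^{k-1}(z),\ \min_{t\le t'\le k}U_k^{t,t'}(z)\Bigr\}\Bigr].
\]
The policy $\pi_k$ maximizes $Q_h^k(s,\cdot)$, with ties broken in a fixed order.
\end{enumerate}

In (A1), each target is fixed before any observation enters its window. In (A2), the weights give every observation the same norm $\|\omega_l\phi_l\|_{\Lambda_l^{-1}}=1$, which controls both the noise and the approximation error. The minimum in (A4) relieves the learner of having to know when a value function has become outdated. The intervals of Lemma~\ref{lem:drop} are used only in the analysis.

For a window, let $m(z)$ and $v(z)$ be the mean and variance of its target when the pair $z$ is played at step $h$. Put $\sigma_k^2=\sum_{l\in I_k}v(z_l)$.

\begin{lemma}\label{lem:window}
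Assume \textup{(L)}, and let $C_0$ be a sufficiently large constant depending only on $\kappa$. With probability at least $1-1/K$, the following hold for all windows and all $k\le K+1$ from their start onwards:
\begin{align}
|\hat m_k(z)-m(z)|&\le w_k(z)\quad\text{for all }z\in c,\label{eq:valid}\\
\sum_{l\in I_k}w_l(z_l)&\lesssim L^{3/2}\sigma_k+L^3H+Ln_k\eps H.\label{eq:sumw}
\end{align}
The constant in \eqref{eq:sumw} depends only on $D$ and $C_0$.
\end{lemma}

\section{Regret rates}\label{sec:rates}

\subsection{Isotropic case}

Let $S=[0,1]^{d_S}$ and $A=[0,1]^{d_A}$, where $d_S,d_A\ge1$ and $d=d_S+d_A$. We make the following assumption.

\begin{enumerate}
\item[(B1)] For every $h$ and every measurable $W:S\to[-1,1]$, the functions $r_h$ and $P_hW$ belong to $\mathcal C^\beta(M)$.
\end{enumerate}

The condition on $P_h$ holds if it has a Lebesgue density $p_h(s'|z)$ with $p_h(s'|\cdot)\in\mathcal C^\beta(M)$ for every $s'$. Neither smoothness in $s'$ nor a lower bound is required. Condition (B1) includes the mildly smooth MDPs of \cite{MaranB}, whose Bellman operators map bounded functions boundedly into a H\"older space.

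\begin{theorem}\label{thm:iso}
Let $\beta>0$. The constants below depend only on $\beta$, $d$ and $M$.

\textup{(a)} With the tuning given in Section~\ref{sec:proofs}, the algorithm \textup{(A1)--(A4)} satisfies, for all $H,K\ge1$ and every MDP obeying \textup{(B1)},
\begin{equation}\label{eq:upper}
\E\Reg\lesssim\log^4(3HK)\Bigl\{H(HK)^{\frac{\beta+d}{2\beta+d}}+H^4(HK)^{\frac{d}{2\beta+d}}\Bigr\}.
\end{equation}

\textup{(b)} Let $M\ge M_0(\beta,d)$, $H\ge2$ and $K\ge H^{1+d/\beta}$. For every learner there are an MDP obeying \textup{(B1)} and a distribution of the initial states such that
\begin{equation}\label{eq:lower}
\E\Reg\gtrsim H(HK)^{\frac{\beta+d}{2\beta+d}}.
\end{equation}
\end{theorem}

The first term of \eqref{eq:upper} dominates when $K\ge H^{5+3d/\beta}$. In that range, Theorem~\ref{thm:iso} determines the minimax regret in both $K$ and $H$ up to a logarithmic factor. The exponent of $K$ is that of the bandit problem, so learning the dynamics does not change it. It is strictly smaller than the exponent $(\beta+2d)/(2\beta+2d)$ of \cite{MaranB} for all $\beta$ and $d$. For instance, when $\beta=d=2$ the rate improves from $K^{3/4}$ to $K^{2/3}$. The MDPs in part (b) share a known reward function and have transition densities in an ordinary H\"older ball. The rate is therefore the same for that smaller class.

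\begin{remark}
The algorithm uses $\beta$ and $M$. The posterior distribution of \cite{SG} adapts to unknown smoothness, but full adaptation of the regret is impossible even for bandits \cite{Locatelli}. Our constants grow exponentially with $d$. We do not know the optimal dependence on $H$ when $K<H^{5+3d/\beta}$.
\end{remark}

\subsection{Anisotropic case}

The dynamics may be smoother in some coordinates than in others. To allow for this, replace (B1) by the following condition.

\begin{enumerate}
\item[(B2)] For every $h$ and every measurable $W:S\to[-1,1]$, the functions $r_h$ and $P_hW$ belong to $\mathcal C^{\bb}(M)$.
\end{enumerate}

\begin{theorem}\label{thm:aniso}
Under \textup{(B2)}, both parts of Theorem~\ref{thm:iso} hold with $\beta$ replaced by the harmonic mean $\beta^*=d/\sum_{i=1}^d\beta_i^{-1}$. The constants and $M_0$ then depend on $\bb$.
\end{theorem}

Thus state and action coordinates enter the rate in the same way. The $\beta_i$ need not be integers.

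\subsection{Mat\'ern kernels}

Let $S\subset[0,1]^{d_S}$ and $A\subset[0,1]^{d_A}$ be compact, and put $d=d_S+d_A$. Suppose that for every $J$, the set $Z$ meets at most $C_1J^{d_0}$ of the $J^d$ cells of side $1/J$, where $d_0>0$. One may always take $d_0=d$. Let $\mathcal H_\nu$ be the reproducing kernel Hilbert space on $Z$ of a Mat\'ern kernel of order $\nu>0$. It consists of the restrictions to $Z$ of the Sobolev space of order $\nu+d/2$ on $\R^d$, and its norm is equivalent to the quotient norm \cite[Chapter 10]{Wendland}. The assumption on the transitions below is that of \cite{Vakili}, specialized to these kernels.

\begin{enumerate}
\item[(B3)] The kernels $P_h$ have densities $p_h(s'|z)$ with respect to a fixed finite measure $\lambda$ on $S$. The functions $r_h$ and $p_h(s'|\cdot)$ have norm at most $M$ in $\mathcal H_\nu$, for all $h$ and $s'$.
\end{enumerate}

\begin{theorem}\label{thm:matern}
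\textup{(a)} Under \textup{(B3)}, the bound \eqref{eq:upper} holds with $(\beta,d)$ replaced by $(\nu,d_0)$. The constant depends only on the kernel, $d$, $d_0$, $C_1$, $M$ and $\lambda(S)$.

\textup{(b)} Let $S=\{0,1\}$ with counting measure and $A=[0,1]^{d_0}$. If $M$ is large enough, $H\ge2$ and $K\ge H^{1+d_0/\nu}$, then for every learner the bound \eqref{eq:lower}, with $(\nu,d_0)$ in place of $(\beta,d)$, holds for some MDP obeying \textup{(B3)}.
\end{theorem}

Part (a) attains the exponent of the kernel bandit lower bound \cite{Scarlett} for every $\nu>0$, with no closure assumption. By part (b), it cannot be improved in $K$ or $H$ as a bound in terms of $\nu$ and $d_0$, apart from logarithms, when $K\ge H^{5+3d_0/\nu}$. In this sense Theorem~\ref{thm:matern} answers the question of \cite{Vakili} for Mat\'ern kernels. We do not treat arbitrary kernels. We also do not claim that the bound is sharp for every individual domain, since the lower bound uses a finite state space.

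\subsection{Locally linear models}

All the upper bounds come from the following result.

\begin{theorem}\label{thm:general}
Assume \textup{(L)} and let $A$ be finite. With $C_0$ as in Lemma~\ref{lem:window}, the algorithm \textup{(A1)--(A4)} satisfies
\[
\E\Reg\lesssim L^2\sqrt{H^3NK}+L^4H^4N+LH^2K\eps,
\]
with a constant depending only on $D$ and $\kappa$.
\end{theorem}

The leading term is that of a tabular MDP with $N$ state--action pairs \cite{ZZJ}. It is also important that the second term is linear in $N$. The value $N\asymp(HK)^{d/(2\beta+d)}$ used in Theorem~\ref{thm:iso} is so large that a term of order $N^2$ would spoil the rate when $\beta<d$.

\begin{remark}
If the rewards are known deterministic functions of $z$, they need not satisfy (L). One omits $R$ from the reference targets and adds $r_h(z)$ to $U_k^{t,t'}(z)$. The proof is unchanged.
\end{remark}

\section{Computation}\label{sec:comp}

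After episode $k$, only the windows of the $H$ visited cells change. There are at most $2k^2$ of these at each step, and each receives a rank-one update. The value $Q_h^k(z)$ is a truncated minimum of at most $k^3$ explicit functions, and the earlier values $Q_h^t(z)$ are its partial minima. Hence all the targets needed at one step can be evaluated with $O(|A|k^3D^2)$ arithmetic operations. The total cost is $O(H|A|K^4D^2)$, apart from locating cells and evaluating $\phi$.

The action grids used for Theorems~\ref{thm:iso}--\ref{thm:matern} have size polynomial in $HK$ for fixed dimension and smoothness. The algorithm therefore runs in polynomial time once the grid is given. We have not tried to reduce the degree of this polynomial, and we report no simulations.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal E$ be the event of Lemma~\ref{lem:window}. The means of the reference and advantage targets are $r_h+P_hV_{h+1}^t$ and $P_h(V_{h+1}^t-V_{h+1}^{t'})$. By \eqref{eq:valid}, on $\mathcal E$,
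\begin{equation}\label{eq:sandwich}
0\le U_k^{t,t'}-r_h-P_hV_{h+1}^{t'}\le2w_k^t+2w_k^{t,t'}.
\end{equation}
Backward induction on $h$ now gives $Q_h^k\ge Q_h^*$ and $V_h^k\ge V_h^*$ for all $k$ on $\mathcal E$.

Fix $h$ and write $z_k=z_h^k$. Define
\[
g_k=P_h(V_{h+1}^k-V_{h+1}^*),\qquad \gamma_k=g_k(z_k),\qquad
e_k=(Q_h^k-r_h-P_hV_{h+1}^k)(z_k).
\]
Let $v_h^*(z)$ be the variance of $R+V_{h+1}^*(s')$ when $z$ is played at step $h$. We first show that on $\mathcal E$,
\begin{equation}\label{eq:step}
\sum_{k=1}^Ke_k\le\frac3H\sum_{k=1}^K\gamma_k+CX_h,\qquad
X_h=L^2\Bigl\{N\sum_{k=1}^Kv_h^*(z_k)\Bigr\}^{1/2}+L^4H^3N+LHK\eps.
\end{equation}

Fix a cell $c$. On $\mathcal E$, the functions $g_k$ decrease in $k$ and take values in $[0,H]$. By (L), each is within $\tau=\eps H$ of the span of the coordinates of $\phi$ on $c$. Also $\log(1+H/\tau)\le L$. Lemma~\ref{lem:drop} with $\eta=1$ divides $[K]$ into $O(L)$ \emph{long} intervals. Apply the lemma again with $\eta=1/H$ and take the common refinement of the two divisions. This gives $O(HL)$ \emph{short} intervals. The intervals depend on $V^*$ and on the whole trajectory, which is harmless because Lemma~\ref{lem:window} covers all windows simultaneously.

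Suppose that $z_k\in c$. Let $t$ and $t'$ be the first elements of the long and the short interval containing $k$. Then $t\le t'\le k$ and
\begin{equation}\label{eq:stale}
g_t(z_k)\le2\gamma_k+C\eps H,\qquad g_{t'}(z_k)-\gamma_k\le\gamma_k/H+C\eps H.
\end{equation}
By \eqref{eq:sandwich}, $U_k^{t,t'}\ge0$, and hence $Q_h^k\le U_k^{t,t'}$. Since $P_h(V_{h+1}^{t'}-V_{h+1}^k)=g_{t'}-g_k$, it follows that
\begin{equation}\label{eq:ek}
e_k\le2w_k^t(z_k)+2w_k^{t,t'}(z_k)+\gamma_k/H+C\eps H.
\end{equation}

A variable with values in $[0,H]$ has variance at most $H$ times its mean. We have $0\le V_{h+1}^t-V_{h+1}^{t'}\le V_{h+1}^t-V_{h+1}^*\le H$. So the variance of the advantage target at $z_k$ is at most $Hg_t(z_k)$. That of the reference target is at most $2v_h^*(z_k)+2Hg_t(z_k)$.

For a long or short interval $I$, let $n_I$ be the number of $k\in I$ with $z_k\in c$. Let $\Gamma_I$ and $v_I$ be the sums of $\gamma_k$ and $v_h^*(z_k)$ over these $k$. For a short interval, \eqref{eq:sumw} and \eqref{eq:stale} give
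\begin{align*}
\sum_{k\in I:\,z_k\in c}2w_k^{t,t'}(z_k)
&\le C\bigl[L^{3/2}\{H(\Gamma_I+n_I\eps H)\}^{1/2}+L^3H+Ln_I\eps H\bigr]\\
&\le\Gamma_I/H+C'\bigl(L^3H^2+Ln_I\eps H\bigr).
\end{align*}
The last line uses $CL^{3/2}\sqrt{Hx}\le x/H+C^2L^3H^2$. In the same way, for a long interval,
\[
\sum_{k\in I:\,z_k\in c}2w_k^{t}(z_k)\le\Gamma_I/H+C'\bigl(L^{3/2}\sqrt{v_I}+L^3H^2+Ln_I\eps H\bigr).
\]
Over all cells there are $O(NL)$ long intervals and $O(NHL)$ short ones. Sum \eqref{eq:ek} and apply the Cauchy--Schwarz inequality to $\sum_I\sqrt{v_I}$. This proves \eqref{eq:step}.

Next put $d_h=\E\sum_k(V_h^k-V_h^{\pi_k})(s_h^k)$, so that $d_{H+1}=0$. The policy $\pi_k$ is greedy for $Q^k$, so the Bellman equation for $\pi_k$ gives $d_h=\E\sum_ke_k+d_{h+1}$. Since $V_{h+1}^*\ge V_{h+1}^{\pi_k}$, we also have $\E\sum_k\gamma_k\le d_{h+1}$. The variables $e_k$ and $\gamma_k$ are bounded by $H$ in absolute value, and $\mathcal E$ fails with probability at most $1/K$. Therefore \eqref{eq:step} yields
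\[
d_h\le(1+3/H)d_{h+1}+C\,\E X_h.
\]
Using $V_1^k\ge V_1^*$ on $\mathcal E$, we conclude that
\begin{equation}\label{eq:total}
\E\Reg\le d_1+H\lesssim\sum_{h=1}^H\E X_h.
\end{equation}

It remains to bound the variances. Consider one episode, conditionally on its policy $\pi$ and its initial state. Put $\gap_h=V_h^*(s_h)-Q_h^*(z_h)\ge0$. Then
\begin{equation}\label{eq:gap}
\E\Bigl[\sum_{l\ge h}\gap_l\Bigm|s_h\Bigr]=(V_h^*-V_h^\pi)(s_h)\le H.
\end{equation}
It follows that $\E(\sum_h\gap_h)^2\le2\E\sum_h\gap_h\sum_{l\ge h}\gap_l\le2H^2$. The variables $R_h+V_{h+1}^*(s_{h+1})-Q_h^*(z_h)$ are martingale differences with conditional variances $v_h^*(z_h)$. Their sum is $\sum_hR_h-V_1^*(s_1)+\sum_h\gap_h$. Hence $\E\sum_hv_h^*(z_h)\le2H^2+4H^2$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\sum_{h=1}^H\E\Bigl\{N\sum_{k=1}^Kv_h^*(z_h^k)\Bigr\}^{1/2}\le(6H^3NK)^{1/2}.
\]
Substitution in \eqref{eq:total} completes the proof.
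\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:iso} and \ref{thm:aniso}]
It suffices to treat the anisotropic case. Put
\[
\eps_0=(HK)^{-\beta^*/(2\beta^*+d)},\qquad J_i=\lceil\eps_0^{-1/\beta_i}\rceil,\qquad N=\prod_{i=1}^dJ_i.
\]
Then
\begin{equation}\label{eq:N}
HK\eps_0^2=\eps_0^{-d/\beta^*}\le N\le2^dHK\eps_0^2.
\end{equation}

\emph{Upper bound.} Marchaud's inequality \cite[Chapter 2, Theorem 8.1]{DL} bounds the first modulus of continuity of a function $f$ on $[0,1]$ in terms of the $q$th, for $q\ge2$, by
\[
\omega_1(f,t)\lesssim t\Bigl\{\|f\|_\infty+\int_t^1\omega_q(f,u)u^{-2}\,du\Bigr\}.
\]
So the functions in $\mathcal C^{\bb}(M)$ are uniformly H\"older of order $\alpha=\min(1/2,\beta_1,\dots,\beta_d)$. For $q=1$ this is immediate.

Replace $A$ by a finite $(HK)^{-1/\alpha}$-net $A'$. Since $Q_h^*\in\mathcal C^{\bb}(MH)$, every state has an action in $A'$ with gap $O(1/K)$. By the identity in \eqref{eq:gap}, the optimal value of the restricted MDP is within $O(H/K)$ of $V_1^*$. The restriction thus adds $O(H)$ to the regret.

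By Lemma~\ref{lem:approx}, the restricted MDP satisfies (L) with $D=q^d$, $\kappa=CM$ and $\eps=\max(CMd\eps_0,1/K)$. Theorem~\ref{thm:general} and \eqref{eq:N} give
\[
\E\Reg\lesssim\log^4(3HK)\bigl(H^2K\eps_0+H^4\cdot HK\eps_0^2\bigr),
\]
which is \eqref{eq:upper}.

\emph{A family of hard MDPs.} We give the construction in a form that also serves for Theorem~\ref{thm:matern}. Suppose that we have the following objects.
\begin{itemize}
\item Probability measures $\mu_0,\mu_1$ on disjoint sets $S_0,S_1\subset S$, and a function $\chi:S\to[0,1]$ equal to $0$ on $S_0$ and to $1$ on $S_1$.
\item Disjoint sets $S^1,\dots,S^m\subset S_0$ with $\mu_0(S^i)\le1/m$, and subsets $\tilde S^i\subset S^i$ with $\mu_0(\tilde S^i)\ge c_1/m$.
\item Disjoint sets $A^1,\dots,A^{m'}\subset A$, where $m'\ge2$.
\item Functions $\psi_{ij}:Z\to[0,1]$ that vanish outside $S^i\times A^j$ and satisfy $\max_a\psi_{ij}(s,a)=1$ for $s\in\tilde S^i$.
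\end{itemize}
For $\vartheta\in[m']^{H\times m}$, let the reward be $\chi(s)$ and let
\[
P_h(\cdot|z)=\{1-u_h(z)\}\mu_0+u_h(z)\mu_1,\qquad
u_h(z)=\chi(s)+\frac{1-\chi(s)}{4H}+\delta\sum_{i=1}^m\psi_{i,\vartheta_{hi}}(z).
\]
Draw the initial states independently from $\mu_0$. We claim that if $H\ge2$ and
\begin{equation}\label{eq:hardcond}
\delta\le1/(4H),\qquad64HK\delta^2\le mm',
\end{equation}
then the expected regret of any learner, averaged over $\vartheta$, is at least $c_1H^2K\delta/96$.

The set $S_1$ is absorbing. From $S_0$ the chain moves to $S_1$ with probability at most $1/(2H)$ per step. Under any policy it therefore stays in $S_0$ throughout with probability at least $1/2$. Given that it is in $S_0$ at step $h$, its state has law $\mu_0$. Moreover, for $h\le H/2$,
\[
\mu_1V_{h+1}^*-\mu_0V_{h+1}^*\ge(H-h)/2\ge H/4.
\]
So at such a step, an action outside $A^{\vartheta_{hi}}$ at a state in $\tilde S^i$ has gap at least $\delta H/4$.

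Let $f_{khij}$ be the $\mu_0$-proportion of $\tilde S^i$ on which $\pi_k$ chooses an action in $A^j$ at step $h$. By \eqref{eq:gap},
\begin{equation}\label{eq:regf}
\E\Reg\ge\frac{c_1\delta H}{8m}\sum_{k=1}^K\sum_{h\le H/2}\sum_{i=1}^m\bigl(1-\E f_{khi\vartheta_{hi}}\bigr).
\end{equation}
Fix $(h,i)$ and all the other entries of $\vartheta$. Let $\mathrm P_j$ be the law of the data and of the learner's randomization when $\vartheta_{hi}=j$. Let $\mathrm P_0$ be this law when the $i$th term is omitted from $u_h$. The two models differ only at step $h$ on $S^i\times A^j$. There the Kullback--Leibler divergence between the transitions is at most $\delta^2/\{u_h(1-u_h)\}\le8H\delta^2$. Under $\mathrm P_0$, the expected number of episodes with $s_h^k\in S^i$ is at most $K/m$. The chain rule and \eqref{eq:hardcond} give
\[
\frac1{m'}\sum_{j=1}^{m'}\mathrm{KL}(\mathrm P_0,\mathrm P_j)\le\frac{8HK\delta^2}{mm'}\le\frac18.
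\]
Since $\sum_jf_{khij}\le1$, Pinsker's and Jensen's inequalities give
\[
\frac1{m'}\sum_{j=1}^{m'}\E_jf_{khij}\le\frac1{m'}+\frac14\le\frac34.
\]
Average \eqref{eq:regf} over $\vartheta$ and use $\lfloor H/2\rfloor\ge H/3$. This proves the claim.

\emph{Lower bound.} Let $S_0$ and $S_1$ be the parts of $S$ where the first coordinate is at most $1/3$ and at least $2/3$, respectively. Let $\mu_0,\mu_1$ be uniform on them, and let $\chi$ be a fixed smooth function as above. Divide $S_0\times A$ into equal boxes $S^i\times A^j$, with $J_l$ divisions in the $l$th coordinate. Then $mm'=N$, and $m'\ge2$ because $\eps_0<1$.

Fix a smooth function with values in $[0,1]$ that is supported in $(0,1)^d$ and equals one on $[1/4,3/4]^d$. Let $\psi_{ij}$ be its rescaling to $S^i\times A^j$, so that we may take $c_1=2^{-d}$. Set $\delta=\eps_0/8$. The assumption $K\ge H^{1+d/\beta^*}$ means that $\eps_0\le1/H$. Together with \eqref{eq:N}, this gives \eqref{eq:hardcond}.

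The bumps have disjoint supports, so for each coordinate $l$,
\[
\Bigl|\Delta_{l,t}^q\,\delta\sum_i\psi_{i,\vartheta_{hi}}\Bigr|\lesssim\delta\min\{1,(tJ_l)^q\}\le\delta J_l^{\beta_l}t^{\beta_l}\lesssim t^{\beta_l}.
\]
Since $P_hW=\mu_0W+u_h(\mu_1W-\mu_0W)$, condition (B2) holds for $M\ge M_0(\bb)$. In the isotropic case, the same scaling bounds the ordinary H\"older norms of the transition densities. The claim gives $\E\Reg\gtrsim H^2K\eps_0$ for some $\vartheta$, which is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matern}]
(a) Let $\mathsf k$ be the kernel and let $|W|\le1$. For any points $z_i\in Z$ and real numbers $b_i$, condition (B3) gives
\[
\Bigl|\sum_ib_iP_hW(z_i)\Bigr|\le\int\Bigl|\sum_ib_ip_h(s'|z_i)\Bigr|\lambda(ds')\le M\lambda(S)\Bigl\|\sum_ib_i\mathsf k(z_i,\cdot)\Bigr\|_{\mathcal H_\nu}.
\]
By the Riesz representation theorem, $P_hW\in\mathcal H_\nu$ with norm at most $M\lambda(S)$. Thus $r_h$ and $P_hW$ extend to functions $f$ on $\R^d$ whose Sobolev norms of order $\nu+d/2$ are bounded by a constant.

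Fourier inversion and the Cauchy--Schwarz inequality show that such an $f$ is continuous and bounded. With $q=\lfloor\nu\rfloor+1$, they also give
\[
|\Delta_{i,t}^qf(z)|\lesssim\Bigl\{\int_{\R^d}\min(1,t|\xi|)^{2q}|\xi|^{-2\nu-d}\,d\xi\Bigr\}^{1/2}\lesssim t^\nu.
\]
So $r_h$ and $P_hW$ are restrictions to $Z$ of functions in $\mathcal C^\nu(M')$, for a constant $M'$.

Put $\eps_0=(HK)^{-\nu/(2\nu+d_0)}$ and use $J=\lceil\eps_0^{-1/\nu}\rceil$ intervals in each coordinate. Keep only the cells that meet $Z$. Their number is $N\le C_1J^{d_0}\lesssim HK\eps_0^2$. The upper bound now follows as in the preceding proof.

(b) Use the hard family with $S_0=S^1=\tilde S^1=\{0\}$, $S_1=\{1\}$, $m=c_1=1$ and $\delta=\eps_0/8$. Let the $A^j$ be the $m'=J^{d_0}$ cubes of side $1/J$, with centers $a_j$. Fix a smooth function $\psi:\R^d\to[0,1]$ supported in $(-1/2,1/2)^d$ with $\psi(0)=1$, and put $\psi_{1j}(s,a)=\psi(Js,J(a-a_j))$.

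By scaling, $\psi_{1j}$ has Sobolev norm $O(J^\nu)$ of order $\nu+d/2$. Hence $\delta\psi_{1j}$ has bounded norm in $\mathcal H_\nu$. The functions $1$ and $\chi$ on $Z$ are restrictions of fixed smooth functions with compact support. So $\chi$, $u_h$ and $1-u_h$ have bounded norms, and (B3) holds for large $M$. Condition \eqref{eq:hardcond} holds as before, and the claim proves part (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Work on the closure of the cell. Let $T_i$ interpolate in the $i$th variable, at $q$ equally spaced points, by a polynomial of degree less than $q$. Its norm for the supremum norm depends only on $q$.

Whitney's theorem \cite[Chapter 6, Theorem 4.2]{DL} states that the distance from a continuous function on an interval to the polynomials of degree less than $q$ is at most a constant, depending only on $q$, times the supremum of its $q$th differences on that interval. Hence $\|f-T_if\|_\infty\lesssim MJ_i^{-\beta_i}$. The identity
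\[
f-T_1\cdots T_df=\sum_{i=1}^dT_1\cdots T_{i-1}(f-T_if)
\]
gives the error bound. The polynomial $T_1\cdots T_df$ is bounded by a multiple of $M$. After rescaling the cell to the unit cube, equivalence of norms in dimension $q^d$ gives the same bound for its Bernstein coefficients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Put $b=16D\tau/\eta$ and
\[
\mathcal O_k=\{f\in\Phi:\ |f|\le g_k+b\text{ on }c\}.
\]
These are compact convex symmetric subsets of $\Phi$ with nonempty interior. They decrease in $k$, and $\mathcal O_1\subset(1+H/b)\mathcal O_K$. For a Lebesgue measure $\vol$ on $\Phi$, we therefore have
\begin{equation}\label{eq:volrange}
\vol\mathcal O_1\le(1+H/\tau)^D\vol\mathcal O_K.
\end{equation}

Start the first interval at $1$. If the current interval starts at $t$, start the next one at the first $k>t$ for which some $z\in c$ satisfies
\begin{equation}\label{eq:restart}
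g_t(z)-g_k(z)>\eta\{g_k(z)+b\}.
\end{equation}
Since $\eta b=16D\tau$ and the sequence decreases, the required inequality holds within each interval. It remains to count the intervals.

Let $t$, $k$ and $z$ be as in \eqref{eq:restart}. Choose $u\in\Phi$ within $2\tau$ of $g_t-g_k$. Since $2\tau\le\eta b/2$, we have
\begin{equation}\label{eq:uz}
u(z)\ge\eta\{g_k(z)+b\}/2>0.
\end{equation}
Also $|u|\le g_t-g_k+2\tau$, because $g_t\ge g_k$. For $f\in\mathcal O_k$ and $|x|\le1$, it follows that
\[
|f+xu|\le g_t+b+2\tau\le(1+2\tau/b)(g_t+b).
\]
As $2\tau/b=\eta/(8D)$, this shows that
\[
\vol\bigl(\mathcal O_k+[-1,1]u\bigr)\le e^{\eta/8}\vol\mathcal O_t.
\]

Now consider a line $\{f+xu:x\in\R\}$ that meets $\mathcal O_k$. Evaluate at $z$ and use \eqref{eq:uz}. The values of $x$ for which $f+xu\in\mathcal O_k$ form an interval of length at most $4/\eta$. Adding $[-1,1]u$ lengthens this interval by $2$. By Fubini's theorem,
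\[
\vol\bigl(\mathcal O_k+[-1,1]u\bigr)\ge(1+\eta/2)\vol\mathcal O_k\ge e^{3\eta/8}\vol\mathcal O_k.
\]
Hence $\vol\mathcal O_t\ge e^{\eta/4}\vol\mathcal O_k$. By \eqref{eq:volrange}, a new interval is started at most $4D\eta^{-1}\log(1+H/\tau)$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Fix a window. Let $\mathcal F_l$ be generated by everything observed up to and including $z_h^l$. From the start of the window onwards, its target is a known function. So on a visit in episode $l$, the variable $\xi_l=Y_l-m(z_l)$ has conditional mean zero and conditional variance $v(z_l)$ given $\mathcal F_l$. Also $|\xi_l|\le H$.

We first bound the sum of the $\rho_l(z_l)$. On a visit, $\det\Lambda_{l+1}=\{1+\rho_l(z_l)\}\det\Lambda_l$, and $\rho_l(z_l)\le1$. In operator norm,
\[
\|\Lambda_{l+1}\|\le\|\Lambda_l\|+|\phi_l|^2/\rho_l(z_l)\le\|\Lambda_l\|+\|\Lambda_l\|^{1/2}.
\]
Thus $\|\Lambda_k\|\le(1+K)^2$, and
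\begin{equation}\label{eq:pot}
\sum_{l\in I_k}\rho_l(z_l)\le2\log\det\Lambda_k\le4DL.
\end{equation}

Next put $\Xi_k=\sum_{l\in I_k}\omega_l\phi_l\xi_l$. On a Euclidean space, the Hessian of $F(x)=\cosh(\zeta|x|)$ is at most $\zeta^2F(x)$ times the identity, and $F(x+y)\le e^{\zeta|y|}F(x)$. Taylor's formula therefore gives
\[
\E F(x+y)\le F(x)\exp(2\zeta^2\E|y|^2)
\]
for a centered random vector $y$ with $\zeta|y|\le1$. Apply this conditionally on $\mathcal F_l$ with the norm $\|\cdot\|_{\Lambda_l^{-1}}$, in which $\omega_l\phi_l\xi_l$ has length $|\xi_l|$. These norms decrease with $l$. Hence, for $0<\zeta\le1/H$,
\[
\cosh\bigl(\zeta\|\Xi_k\|_{\Lambda_k^{-1}}\bigr)\exp(-2\zeta^2\sigma_k^2)
\]
is a nonnegative supermartingale starting at one. By the maximal inequality, outside an event of probability $e^{-4L}$,
\[
\|\Xi_k\|_{\Lambda_k^{-1}}\le(4L+1)/\zeta+2\zeta\sigma_k^2\quad\text{for all }k.
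\]
Use this for $\zeta=2^{-i}/H$ with $0\le i<K$. Since $\sigma_k\le H\sqrt K$, one of these values is within a factor two of $\min(1/H,\sqrt L/\sigma_k)$. Outside an event of probability $Ke^{-4L}$ we obtain
\begin{equation}\label{eq:noise}
\|\Xi_k\|_{\Lambda_k^{-1}}\lesssim\sqrt L\,\sigma_k+LH\quad\text{for all }k.
\end{equation}

The summand $\{Y_l-\hat m_l(z_l)\}^2$ of $\hat\sigma_k^2$ lies in $[0,H^2]$. Its conditional mean is $v(z_l)+(\hat m_l-m)^2(z_l)$. For $X\in[0,1]$ we have $\E e^X\le e^{2\E X}$ and $\E e^{-X}\le e^{-\E X/2}$. Apply the maximal inequality to the two resulting supermartingales. Outside an event of probability $2e^{-4L}$, for all $k$,
\begin{equation}\label{eq:var}
\sigma_k^2\le2\hat\sigma_k^2+8LH^2,\qquad
\hat\sigma_k^2\le2\sigma_k^2+2\sum_{l\in I_k}(\hat m_l-m)^2(z_l)+4LH^2.
\end{equation}
There are at most $2HNK^2$ windows, and $2HNK^2(K+2)e^{-4L}\le1/K$. So with probability at least $1-1/K$, \eqref{eq:noise} and \eqref{eq:var} hold for all windows. We work on this event.

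By (L), there is $\theta$ with $|\theta|\le\kappa H$ and $|m-\theta^T\phi|\le\eps H$ on $c$. We have
\[
\sum_{l\in I_k}\omega_l\phi_lY_l-\Lambda_k\theta
=\Xi_k+\sum_{l\in I_k}\omega_l\phi_l\{m(z_l)-\theta^T\phi_l\}-\theta.
\]
Here $\|\omega_l\phi_l\|_{\Lambda_k^{-1}}\le1$ and $\|\theta\|_{\Lambda_k^{-1}}\le\kappa H$. Truncation to $[0,H]$ does not increase the error, since $m$ takes values there. Put $B_k=\sqrt L\,\sigma_k+LH+n_k\eps H$. The Cauchy--Schwarz inequality and \eqref{eq:noise} give
\begin{equation}\label{eq:err}
|\hat m_k(z)-m(z)|\le C\rho_k(z)B_k+\eps H\qquad(z\in c),
\end{equation}
where $C$ depends only on $\kappa$. The first inequality of \eqref{eq:var} now yields \eqref{eq:valid} when $C_0$ is large enough.

Finally, $B_k$ increases with $k$. By \eqref{eq:pot} and \eqref{eq:err},
\[
\sum_{l\in I_k}(\hat m_l-m)^2(z_l)\le H\sum_{l\in I_k}|\hat m_l-m|(z_l)\lesssim HLB_k.
\]
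The second inequality of \eqref{eq:var} gives $\hat\sigma_k^2\lesssim\sigma_k^2+HLB_k$. Hence
\[
\sqrt L\,\hat\sigma_k\lesssim B_k+L\sqrt{HB_k}\lesssim B_k+L^2H.
\]
Since $\hat\sigma_l$ and $n_l$ increase with $l$, another use of \eqref{eq:pot} gives $\sum_{l\in I_k}w_l(z_l)\lesssim L(B_k+L^2H)$. This is \eqref{eq:sumw}.
\end{proof}

\end{document}
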